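# A Converse to the Graph-Theoretic Criterion for Free-Fermion Solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a spin model whose frustration graph is connected and has independence number at least four has a free-fermion spectrum for generic couplings if and only if the graph is claw-free and contains a simplicial clique. Sufficiency is due to Chapman, Elman, and Mann. Our converse allows any decomposition into sectors whose single-particle energies obey the usual trace sum rule, and it assumes nothing about the form of the fermions. The bound of four is sharp, since the Schläfli graph has no simplicial clique and is nevertheless free for all couplings. The proof identifies a complete list of forbidden induced subgraphs and shows that each forces a three-mode interaction. We also give a second converse, which needs neither the sum rule nor the bound. A Pauli operator generates fermionic Krylov modes for all couplings exactly when it is a simplicial mode of a claw-free graph, up to substituting graphs for vertices.

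## 1. Introduction

Mappings to free fermions have been a principal source of exactly solved spin models since the work of Jordan and Wigner [1]. Whether such a mapping exists can often be read from the *frustration graph*, which records the pairs of Hamiltonian terms that anticommute. Chapman and Flammia showed that the terms can be mapped one by one to distinct fermion bilinears if and only if this graph is a line graph [2].

Fendley then found a chain that is free for all couplings but has no such term-by-term mapping [3]. His method was extended to (even-hole, claw)-free graphs by Elman, Chapman, and Flammia [4]. Chapman, Elman, and Mann unified the two approaches by solving every *simplicial, claw-free* (SCF) model [5].

Later work has gone beyond SCF graphs in two ways. Ruh and Elman collapse twins and certain modules to single vertices, and then apply the SCF criterion to the smaller graph [6]. Other models contain claws and are free at finely tuned couplings [7–9]. Whether the SCF condition is necessary for a generic solution is listed as unknown in Ref. [9].

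The natural test case is the periodic Fendley chain, which is claw-free and integrable but not simplicial [3, 10]. Zheng, Pozsgay, and Chen recently derived closed functional relations for its spectrum, which they describe as interacting because the relations remain coupled [11]. This alone does not exclude a free solution. We shall see that the periodic chain with nine terms is free.

In this work, we prove that the SCF condition is necessary, both for the spectrum and for the fermionic operators. We state the results and give an example below. Sections 2 and 3 fix our definitions and derive a necessary condition for a free spectrum. Section 4 finds the graph-theoretic obstructions, and Section 5 gives their conserved charges. We prove the two theorems in Sections 6 and 7, apply them in Section 8, and discuss their limits in Section 9.

### 1.1 Summary of Results

We study Hamiltonians

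$$H=\sum_{v\in V}h_v,\qquad h_v=b_v\sigma_v,$$

with real couplings $b_v$, independent Pauli operators $\sigma_v$ (see Section 2), and frustration graph $G=(V,E)$. We call the spectrum *free* if it splits into sectors, each consisting of all the levels $\sum_j\pm\varepsilon_j$ with equal weight, such that every sector obeys

$$\sum_j\varepsilon_j^2=\sum_{v\in V}b_v^2. \tag{1}$$

The solutions of Refs. [2–5] all satisfy this sum rule. Some condition of this kind is unavoidable, because any symmetric spectrum splits into one-mode sectors $\{E,-E\}$.

Let $C_n^2$ be the graph on $\mathbb Z_n$ in which vertices at distance one or two are adjacent. This is the frustration graph of the periodic Fendley chain. Form $D_8$ by adding vertices $\frac12,\frac52,\frac92,\frac{13}2$ to $C_8^2$, and $D_9$ by adding vertices $\frac12,\frac52,\frac92$ to $C_9^2$. Each added vertex $x$ has exactly the neighbors $x\pm\frac12$ and $x\pm\frac32$.

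**Result 1** (Theorem 1). *Let $G$ be connected with independence number at least four. If $G$ is SCF, then the spectrum is free for all couplings. Otherwise, $G$ has an induced claw, $D_8$, $D_9$, or $C_n^2$ with $n\ge10$, and the spectrum is not free for any algebraically independent couplings.*

Almost all couplings are algebraically independent, so this settles the generic case.

The twin-collapse solutions of Ref. [6] can merge two commuting terms into one of strength $b\pm b'$, and they then violate Eq. (1). Our second result includes them. It takes the fermionic anticommutation of Krylov modes, which is the second main result of Ref. [5], as the definition of a solution.

**Result 2** (Theorem 2). *Let $G$ be connected, and let the Pauli operator $\chi$ anticommute with exactly the terms in a nonempty set $K$. The anticommutators $\{\operatorname{ad}_H^j\chi,\operatorname{ad}_H^k\chi\}$ are conserved for all $j$, $k$, and all couplings if and only if $(G,K)$ arises from a claw-free graph and a simplicial clique by substituting graphs for vertices.*

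The new content of both results is the necessity.

### 1.2 Example Application

We first show that Result 1 fails at independence number three. Consider the general two-body Hamiltonian on three qubits,

$$H=\sum_{1\le i<j\le3}\ \sum_{a,c\in\{x,y,z\}}b_{ij}^{ac}\,\sigma_i^a\sigma_j^c. \tag{2}$$

Its frustration graph is the Schläfli graph, which is connected, has 27 vertices, and has no twins. Every term anticommutes with 16 others. At most seven Pauli operators on three qubits anticommute pairwise, so a vertex of a simplicial clique would have degree at most 12. Hence there is no simplicial clique.

The Hamiltonian is invariant under time reversal of three spins, so its levels form four Kramers doublets. These satisfy $\sum_iE_i=0$ and $\frac14\sum_iE_i^2=\sum b^2$. In particular, commuting terms generate a group of order at most four modulo signs. The independence number is therefore three, attained by the terms $\sigma_1^a\sigma_2^a$.

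Set $\varepsilon_j=(E_1+E_{j+1})/2$ for $j=1,2,3$. The levels of $H$ are the sums $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ with an even number of minus signs, and the levels of $-H$ are the remaining sums. Equation (1) follows. The independent realization of Section 2 is the direct sum of Eq. (2) over all signs of the couplings, and the summands pair up as $\pm H$. Thus the Schläfli graph and all of its induced subgraphs are free for all couplings.

## 2. Frustration Graphs

Two vertices of $G$ are adjacent when their terms anticommute. A *clique* is a set of pairwise adjacent vertices, and an *independent set* is a set of pairwise nonadjacent vertices. The *independence number* $\alpha(G)$ is the largest size of an independent set. A *claw* is an induced $K_{1,3}$. A nonempty clique $K$ is *simplicial* if, for each $v\in K$, the neighbors of $v$ outside $K$ form a clique.

We take the $\sigma_v$ to be *independent*, meaning that no nonempty product of distinct $\sigma_v$ is a multiple of the identity. Any model can be put in this form by multiplying each term by $\sigma^z$ on its own ancilla. This gives the direct sum of the original model over all signs of its couplings.

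Let $\tau$ be the normalized trace. It vanishes on any word in which some $\sigma_v$ occurs an odd number of times. The density of states of $H$ is therefore symmetric and depends only on $G$ and $b$. Its moments are integer polynomials in $b$.

## 3. Free-Fermion Models

### 3.1 Free Spectra

For a real vector $\varepsilon$ of any length, let $\nu_\varepsilon$ be the distribution of $\sum_js_j\varepsilon_j$ for uniformly random signs $s_j$.

**Definition 1** (Free spectrum). The spectrum of $H$ is *free* if its density of states is a finite convex combination of distributions $\nu_\varepsilon$, each obeying Eq. (1).

We use the following result [5, Theorem 2]. If $G$ is connected and SCF, then

$$H=\sum_{\mathcal J}\sum_{j=1}^{\alpha(G)}\varepsilon_{\mathcal J,j}\,[\psi_{\mathcal J,j},\psi^\dagger_{\mathcal J,j}]\,\Pi_{\mathcal J}. \tag{3}$$

Here the $\Pi_{\mathcal J}$ are a complete set of conserved projectors, and the $\psi_{\mathcal J,j}$ are canonical fermions on each sector. The product $\prod_j(1-u^2\varepsilon_{\mathcal J,j}^2)$ is the generalized characteristic polynomial of Ref. [5], which equals $1-u^2\sum_vb_v^2+O(u^4)$. The spectrum is therefore free.

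**Lemma 1.** *If the spectrum is free for one choice of couplings that is algebraically independent over $\mathbb Q$, then it is free for all real couplings.*

*Proof.* Let $b$ be this choice, and let $b'$ be another algebraically independent real vector. The map $b\mapsto b'$ extends to an isomorphism between the algebraic closures of $\mathbb Q(b)$ and $\mathbb Q(b')$. The characteristic polynomial of $H$ has coefficients in $\mathbb Q[b]$, so the isomorphism maps eigenvalues to eigenvalues with the same multiplicities. Each $2\varepsilon_j$ is a difference of eigenvalues, so it has a real image. Signed sums and Eq. (1) are preserved, and the spectrum at $b'$ is free.

Let $D$ be the dimension of the Hilbert space. Each $\varepsilon$ has fewer than $D$ nonzero entries, and these are bounded by Eq. (1). By Carathéodory's theorem, at most $D$ distributions are needed. By compactness, the couplings with free spectrum form a closed set. The vectors $b'$ are dense, which completes the proof. ∎

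### 3.2 Additivity

Let $S$ be an independent set whose couplings $\beta_1,\dots,\beta_{|S|}$ are positive and algebraically independent. When the other couplings are small, the spectrum consists of separated *bands*, one near each value $\sum_ks_k\beta_k$ with $s_k=\pm1$. Let $P_s$ be the spectral projector of band $s$. Its mean energy is

$$\bar E(s)=\tau(HP_s)/\tau(P_s).$$

This is real-analytic in the couplings as long as the bands stay separated.

**Definition 2** (Additivity). A graph is *additive* if, for every such $S$ and $\beta$, the function $\bar E(s)$ is linear in $s$ whenever the other couplings are sufficiently small.

A term $s_1s_2s_3$ in $\bar E(s)$ is an interaction among three modes, and it rules out additivity. Induced subgraphs of additive graphs are additive, since couplings can be set to zero.

**Lemma 2.** *If the spectrum is free for all couplings, then $G$ is additive.*

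*Proof.* First let the couplings outside $S$ vanish. Suppose that $\varepsilon\ge0$ obeys Eq. (1) and that $\nu_\varepsilon$ is supported on the spectrum. Each $2\varepsilon_j$ is a difference of levels, so $\varepsilon_j=\sum_kM_{jk}\beta_k$ with $M_{jk}\in\{0,\pm1\}$.

Every signed sum of the $\varepsilon_j$ is a level, so every signed sum of a column of $M$ is $\pm1$. Each column thus has exactly one nonzero entry. Equation (1) now reads $\sum_j\sum_{k<l}M_{jk}M_{jl}\beta_k\beta_l=0$, so each row has at most one nonzero entry. Hence $\varepsilon=(\beta,0,\dots,0)$ up to ordering.

Now let the other couplings be small. By the compactness used in Lemma 1, every $\varepsilon$ in a free decomposition is close to $(\beta,0,\dots,0)$. A level $\sum_js_j\varepsilon_j$ then lies in the band given by its first $|S|$ signs. Each $\nu_\varepsilon$ gives that band weight $2^{-|S|}$ and conditional mean $\sum_{k\le|S|}s_k\varepsilon_k$. Averaging over the decomposition shows that $\bar E(s)$ is linear. ∎

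## 4. Claw-Free Graphs

A *fuzzy circular interval graph* is described by a map from its vertices to a circle and a family of closed intervals of the circle. No interval contains another, and no two share an endpoint. Vertices at the same point are adjacent. Vertices at different points are adjacent if and only if some interval contains both, except that adjacency between the two endpoints of an interval is arbitrary.

We use the structure theorem of Chudnovsky and Seymour [12]; see also Ref. [13, Section 2]. Its icosahedral, antiprismatic, and three-clique cases all have $\alpha\le3$. The remaining cases give the following statement.

**Proposition 1** ([12]). *Let $G$ be connected and claw-free with $\alpha(G)\ge4$. Then $G$ is a fuzzy circular interval graph or has a nontrivial strip structure. In the second case, $V$ is partitioned into at least two nonempty parts, and there is a family of cliques, called hubs, with these properties.*

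1. *Every edge between different parts lies in a hub.*
2. *If $v$ lies in a hub $K$, then its neighbors in its own part outside $K$ form a clique.*
3. *No vertex lies in three hubs. If $v$ lies in two hubs, then they contain all of its neighbors in its own part.*

In the second case, some hub $K$ is nonempty because $G$ is connected. If $v\in K$ lies in no other hub, then its neighbors outside $K$ form a clique by properties 1 and 2. Otherwise, they all lie in its second hub. Hence $K$ is simplicial, and only the circular case needs to be examined.

**Lemma 3.** *Let $G$ be connected and claw-free with $\alpha(G)\ge4$. If $G$ has no simplicial clique, then it has an induced $D_8$, $D_9$, or $C_n^2$ with $n\ge10$.*

The proof is given in Appendix A.

## 5. Conserved Quantities

In this section, $G$ is the intersection graph of arcs of an oriented circle. We assume that all endpoints are distinct, no arc contains another, and no two arcs cover the circle. We call $w$ a *forward neighbor* of $v$, and $v$ a *backward neighbor* of $w$, if the arc $w$ starts inside the arc $v$. In that case set $\omega(v,w)=1$ and $\omega(w,v)=-1$. Set $\omega=0$ on all other pairs, and extend it bilinearly to multisets.

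For a multiset $M=\{v_1,\dots,v_r\}$, define

$$h_M=i^{-\sum_{p<q}\omega(v_p,v_q)}\,h_{v_1}\cdots h_{v_r}.$$

This operator is Hermitian and does not depend on the ordering. It satisfies $h_Mh_{M'}=i^{\omega(M,M')}h_{M+M'}$.

**Definition 3** (Layer charges). A set $F\subseteq V$ is a *$k$-layer* if every point of the circle is covered by $k-1$ or $k$ of its arcs. Summing over $k$-layers of size $m$, let

$$W_{k,m}=\sum_Fh_F,\qquad c_{k,m}=\sum_F\prod_{v\in F}b_v^2.$$

The empty set is both a 0-layer and a 1-layer. A nonempty set is a $k$-layer exactly when each member has $k-1$ forward neighbors in it, and each member then also has $k-1$ backward neighbors. Thus the 1-layers are the independent sets, and $W_{1,1}=H$.

**Lemma 4.** *The operators $W_A$ with $A\in\mathbb Z^2$ commute. Let $\theta(\delta)=1$ for $\delta\in2\mathbb Z^2$ and $\theta(\delta)=-1$ otherwise. Then*

$$\sum_{\delta\in\mathbb Z^2}\theta(\delta)\,W_{A+\delta}W_{A-\delta}=c_A. \tag{4}$$

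For $C_n^2$, Eq. (4) is the coefficient form of the functional relations of Ref. [11]. We also need it for $D_8$ and $D_9$, so we give a general proof in Appendix B. That proof adapts the loop argument of Goncharov and Kenyon for dimer models on a torus [14].

## 6. Obstructions to Exact Solutions

**Theorem 1** (Spectral Characterization). *Let $G$ be connected with $\alpha(G)\ge4$. The following are equivalent.*

1. *$G$ is SCF.*
2. *The spectrum is free for some algebraically independent couplings.*
3. *The spectrum is free for all real couplings.*
4. *$G$ is additive.*
5. *$G$ has no induced claw, $D_8$, $D_9$, or $C_n^2$ with $n\ge10$.*

We need two more lemmas. The first treats six small graphs.

**Lemma 5.** *The claw, $D_8$, $D_9$, $C_{10}^2$, $C_{11}^2$, and $C_{12}^2$ are not additive.*

The proof is given in Appendix C. The second lemma reduces longer cycles to these by a step of strong-coupling decimation, as in Ref. [15].

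**Lemma 6.** *If $n\ge13$ and $C_n^2$ is additive, then so is $C_{n-3}^2$.*

*Proof.* On $C_n^2$, take

$$H=\Lambda\sigma_0+\sqrt\Lambda\,A+H_0,\qquad A=\sum_{j=\pm1,\pm2}a_j\sigma_j,$$

where $H_0$ contains the other terms. The operator $\sigma_0$ anticommutes with $A$ and commutes with $H_0$. At energy $\Lambda+E$, eliminating the subspace $\sigma_0=-1$ gives the Schur complement

$$H_0+\Lambda A(2\Lambda+E-H_0)^{-1}A.$$

As $\Lambda\to\infty$, the upper half of the spectrum, shifted by $-\Lambda$, therefore converges to the spectrum of $H_0+A^2/2$. The convergence is uniform for bounded $a$ and $H_0$. Up to a constant, this limit is

$$H'=H_0+a_{-2}a_1X+a_{-2}a_2Y+a_{-1}a_2Z,$$

where $X=\sigma_{-2}\sigma_1$, $Y=\sigma_{-2}\sigma_2$, and $Z=\sigma_{-1}\sigma_2$. The terms of $H'$ are independent on the subspace $\sigma_0=1$. Without $Y$, their frustration graph is $C_{n-3}^2$, in the order $\dots,-4,-3,X,Z,3,4,\dots$.

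Let $S'$ be an independent set of $C_{n-3}^2$ with algebraically independent couplings. It misses two consecutive vertices, so after a rotation it avoids $X$ and $Z$. Apply Definition 2 to $S=\{0\}\cup S'$, with $\Lambda$ algebraically independent of the couplings of $S'$.

By uniform convergence, there is a fixed ball of values of $a$ and the remaining couplings on which the bands are separated for all large $\Lambda$. The mean $\bar E(s)$ is linear in $s$ near the center of this ball, and hence throughout it by analyticity. Letting $\Lambda\to\infty$ with $s_0=1$ shows that the band means of $H'$ are affine in the remaining signs. They are odd in these signs because the spectrum of $H'$ is symmetric, so they are linear.

The couplings of $X$, $Y$, and $Z$ range over a set with nonempty interior. By analyticity, linearity holds for all small values of these couplings, including those with $Y$ absent. ∎

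*Proof of Theorem 1.* Equation (3) gives $1\Rightarrow2$. Lemma 1 gives $2\Rightarrow3$, and Lemma 2 gives $3\Rightarrow4$. Lemmas 5 and 6 give $4\Rightarrow5$. Lemma 3 gives $5\Rightarrow1$, and this is the only step that uses $\alpha(G)\ge4$. ∎

## 7. Krylov Subspaces

Let $\chi$ be a Pauli operator, independent of the $\sigma_v$, that anticommutes with exactly the terms in $K\subseteq V$. Let $G^*$ be $G$ with a new vertex $\chi$ joined to $K$, and write $L=\frac12\operatorname{ad}_H$. We call $(G,K)$ *fermionic* if $H$ commutes with $\{L^j\chi,L^k\chi\}$ for all $j,k\ge0$ and all couplings. This holds whenever $\chi$ is linear in the fermions on every sector.

To *substitute* a nonempty graph for a vertex $v$ is to replace $v$ by that graph and join each new vertex to all the former neighbors of $v$.

**Theorem 2** (Krylov Characterization). *Let $G$ be connected and $K$ nonempty. Then $(G,K)$ is fermionic if and only if $G$ is obtained from a claw-free graph $G_0$ by substituting graphs for vertices, with $K$ the union of the graphs substituted into a simplicial clique of $G_0$.*

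The fermionic property is preserved by deleting vertices. It also implies that $H$ commutes with the square of every operator in the span of the $L^j\chi$. We use this to exclude four small pairs.

**Lemma 7.** *Let $K=\{a,z\}$ with $a$ and $z$ adjacent. The pair $(G,K)$ is not fermionic if the other edges of $G$ are*

1. *$ax,\ ay,\ zx$;*
2. *$ac,\ cx,\ cy,\ zx$;*
3. *$ac,\ cx,\ cy,\ zx,\ zc$; or*
4. *$ad,\ dc,\ cx,\ cy,\ zx$.*

*Proof.* We write each term as the name of its vertex. Let $A=a+z$ and $B=H-A$, so that

$$L(X\chi)=\tfrac12\big([B,X]+\{A,X\}\big)\chi.$$

Put $X_0=A$ and $X_{j+1}=\frac12[B,X_j]$. Since $A^2$ is a scalar, we have $\{A,X_1\}=0$ and $\{A,X_2\}=-2X_1^2$. Thus $X_1\chi$ and $X_2\chi$ lie in the span of the $L^j\chi$, and so does $X_3\chi$ when $X_1^2$ is a scalar. As $(X_j\chi)^2=\pm X_j^2$, it suffices to show that one such $X_j^2$ is not conserved.

In case 2, $X_1=ca+xz$. Its square is a scalar plus $2caxz$, which anticommutes with $y$. Hence $[H,X_1^2]$ has a nonzero term linear in $b_y$.

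In case 4, $X_1=da+xz$ squares to a scalar. For cases 1, 3, and 4 we use, respectively,

$$\begin{aligned}
X_1&=xa+xz+ya,\\
X_2&=c^2a+(c^2+x^2)z+xca+yc(a+z),\\
X_3&=(c^2+d^2)da+(c^2+x^2)xz+xcda+dcxz+yc(da+xz).
\end{aligned}$$

In each square, the part quadratic in $b_y$ is a scalar. The part linear in $b_y$ has a component that anticommutes with $y$, equal respectively to

$$2xzya,\qquad 2x^2\,ycaz,\qquad 2(x^2-d^2)\,ycdaxz.$$

The coefficient of $b_y^2$ in $[H,X_j^2]$ is therefore nonzero. ∎

For an induced path $P=(\chi,p_1,\dots,p_k)$ in $G^*$ with $k\ge0$, let $N_P$ be the set of vertices outside $P$ whose only neighbor on $P$ is its last vertex.

**Lemma 8.** *Let $(G,K)$ be fermionic, and let $x,y\in N_P$ be nonadjacent. Any vertex $z$ adjacent to $x$ but not to $y$ lies in $N_P$.*

*Proof.* We use induction on $k$, and delete all vertices outside $P\cup\{x,y,z\}$. If $k=0$ and $z\notin K$, then $(L\chi)^2=-(h_x+h_y)^2$ does not commute with $h_z$. This proves the base case.

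Let $k\ge1$. If $z\notin K$, then $K=\{p_1\}$ and $L\chi$ is proportional to $\chi'=i\sigma_{p_1}\chi$. Letting $b_{p_1}\to0$ shows that $G\setminus p_1$, together with the neighborhood of $p_1$, is a fermionic pair. The claim follows by induction.

It remains to rule out $z\in K$. In this case $z$ is adjacent to $p_1$. Otherwise the base case would be violated by $y$ if $k=1$, or by $x$ if $k\ge2$. The inductive hypothesis excludes three further possibilities.

- If $z$ is adjacent to some $p_i$ with $2\le i<k$, take the least such $i$. Then $p_{i-1}$ violates the claim for the path $(\chi,z)$ and the pair $p_i,x$.
- If $k\ge3$ and $z$ is adjacent to $p_k$, then $p_{k-2}$ violates it for the path $(\chi,z,p_k)$ and the pair $p_{k-1},y$.
- If $k\ge4$ and $z$ is not adjacent to $p_k$, then $p_{k-2}$ violates it for the path $(\chi,z,x,p_k)$ and the pair $p_{k-1},y$.

What remains is one graph with $k=1$, two with $k=2$, and one with $k=3$. These are the graphs of Lemma 7. ∎

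*Proof of Theorem 2.* For sufficiency, let $H_M$ be the sum of the terms in a substituted graph $M$. The operators $H_M$ and $\chi$ commute or anticommute according to $G_0^*$, and each $H_M^2$ commutes with all of them. On a joint eigenspace of these squares, they satisfy the defining relations of an SCF model with a simplicial mode. For such a model, the anticommutators are scalars on each conserved sector [5, Result 2], so they commute with $H$. This step follows the idea of module collapse in Ref. [6].

For necessity, we use induction on $|V|$. Suppose that some $N_P$ is not a clique. Let $M$ be a connected component of the complement of $G[N_P]$ with $|M|\ge2$. By Lemma 8, every vertex of $G^*$ outside $M$ is adjacent to all of $M$ or to none of it. Thus $G^*$ is obtained by substituting $G[M]$ for one vertex of a smaller induced subgraph, to which the inductive hypothesis applies.

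Now suppose that every $N_P$ is a clique. The paths with $k=0$ and $k=1$ show that $K$ is a simplicial clique. If $G$ has a claw, let $P$ be a shortest path from $\chi$ to a vertex with a neighbor in the claw. These neighbors lie in $N_P$, so they form a clique. If they include the center, extend $P$ by the center. Otherwise they consist of one leaf, and we extend $P$ by that leaf and then the center. In both cases the extended path $P'$ has two nonadjacent leaves in $N_{P'}$, a contradiction. ∎

## 8. Application of Results

By Lemmas 1, 2, 5, and 6, the periodic Fendley chain with $n\ge10$ terms is not free for any algebraically independent couplings. The bound cannot be lowered. If $\pi$ cyclically permutes $x,y,z$, then the nine terms $\sigma_1^a\sigma_2^a$, $\sigma_2^a\sigma_3^a$, and $\sigma_3^a\sigma_1^{\pi(a)}$ of Eq. (2) have frustration graph $C_9^2$. The chain with nine terms is therefore free for all couplings.

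Theorem 1 also covers periodic versions of the multispin chains of Alcaraz and Pimenta [16], in which terms anticommute up to distance $p\ge2$. Take $n\ge4(p+1)$ terms, so that $\alpha\ge4$. A simplicial clique with first vertex $i$ must contain $i+1,\dots,i+p$, since none of these is adjacent to $i-p$. But then $i+1$ has the nonadjacent neighbors $i-1$ and $i+p+1$ outside the clique. These chains are therefore not generically free.

Finally, simplicial cliques in claw-free graphs can be detected in polynomial time [17]. For connected graphs with $\alpha\ge4$, this test now decides whether the generic spectrum is free.

## 9. Discussion

We have shown that the criterion of Ref. [5] is exact for free spectra when $\alpha\ge4$, and exact up to substitution for fermions generated by a Pauli operator. Any further generic solution on a connected graph must have $\alpha\le3$ or fall outside Definition 1. For example, it could violate the sum rule, as twin collapse does, or omit some occupation patterns from its sectors. In either of those cases, a graph with $\alpha\ge4$ that is not SCF still fails additivity, a condition that refers to neither sectors nor the sum rule.

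We have not classified the free graphs with $\alpha\le3$. They are claw-free by Lemmas 2 and 5, and the Schläfli graph shows that they need not be simplicial. Our results also leave open which finely tuned couplings make a given graph free [7–9].

## Appendix A: Proof of Lemma 3

By Section 4, $G$ is a fuzzy circular interval graph. Number the $N$ occupied points in order and lift them periodically to $\mathbb Z$. Let $V_p$ be the set of vertices at $p$, and let $V[p,q]=V_p\cup\dots\cup V_q$. Let $r(p)$ be the largest $q$ such that $[p,q]$ lies in an interval, with $r(p)=p$ if there is none. Call $p$ *fuzzy* if $[p,r(p)]$ is itself one of the intervals.

We attach one or two *spans* to each point. A point that is not fuzzy has the span $[p,r(p)]$. A fuzzy point has the span $[p,r(p)]$ if there is an edge between $V_p$ and $V_{r(p)}$, and the span $[p,r(p)-1]$ if there is a non-edge. The definitions give the following facts.

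- Every edge between different points joins $V_p$ to $V_{p'}$, where $p<p'\le q$ for some span $[p,q]$. The neighbors ahead of a vertex form a clique, and so do those behind it.
- For a span $[p,q]$, the set $V[p,q]$ is a clique unless $p$ is fuzzy and $[p,q-1]$ is also a span.
- In lexicographic order, the right ends of the spans are nondecreasing.

A span $[p',q]$ *crosses gap $p$* if $p'<p\le q$.

**Step 1: Every gap is crossed by two spans with different right ends.** If no span crosses gap $p$, then $V_p$ is a simplicial clique. Suppose that all spans crossing gap $p$ end at $q$, and let $[l,q]$ be the first of them. Vertices of $V[l,p-1]$ have no neighbors ahead of $q$, and vertices of $V[p,q]$ have none behind $l$. So $V[l,q]$ is simplicial if it is a clique.

If it is not a clique, then $l$ is fuzzy and $[l,q-1]$ is a span, which forces $q=p$. Then $p$ is the right endpoint of an interval, so it is not fuzzy, and $V[p,r(p)]$ is a clique. The neighbors of $V_p$ outside this clique all lie behind it. Those of its other vertices all lie ahead of it. It is therefore simplicial. Every case contradicts the hypothesis.

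**Step 2: A circulation.** Form a directed graph on $\mathbb Z$ with steps $p\to p+1$ and a jump $p\to q+1$ for each span $[p,q]$. No two nodes $p<q$ separate the far left from the far right. Indeed, by Step 1 we can jump over $p$ without landing on $q$. If we land before $q$, we step to $q-1$. Some span at $q-1$ crosses gap $q$, by Step 1 and monotonicity, so we can jump over $q$.

By Menger's theorem, three node-disjoint paths cross any number $T$ of periods. Project them to $\mathbb Z_N$, divide by $T$, and take a subsequential limit. This gives a circulation with winding number three and flow at most one through each node. The polytope of circulations with these capacities is integral, so some integral circulation has winding number $k\ge3$. Its jumps form a set $F$ of spans that covers each point at most $k$ times and crosses each gap at least $k-1$ times.

**Step 3: Reduction to $k=3$.** Let $I$ be an independent set of size four. The shortest spans at its points form a set $F_0$ of four disjoint spans. Give the spans the weights

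$$\lambda\mathbf 1_F+(1-\lambda)\,t\,\mathbf 1_{F_0},\qquad \lambda=\frac2{k-1},\quad 0\le t\le1.$$

Each point is covered with weight at most three, and each gap is crossed with weight at least two. We can choose $t$ so that the total weight is an integer, since either $k=3$ or $4(1-\lambda)>1$.

We now round, using the standard device for circular-ones constraints [18]. List the lifted spans lexicographically, let $f(j)$ be the partial sums of their weights, and give span $j$ the new weight $\lfloor f(j)\rfloor-\lfloor f(j-1)\rfloor$. These weights are periodic nonnegative integers. The spans covering a point, or crossing a gap, are consecutive in the list, so both bounds are preserved.

The two bounds imply that at most one selected span starts at any point, and at most one ends there. Write the selected spans as $[p_i,q_i]$, with $n$ in each period. The point $q_i$ is covered exactly three times, so

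$$p_{i+2}\le q_i<p_{i+3}.$$

Choose $u_i\in V_{p_i}$. When $p_i$ is fuzzy and $r(p_i)=p_j$, choose $u_i$ and $u_j$ to be adjacent if $q_i=p_j$, and nonadjacent otherwise. These choices do not conflict, because no two intervals share an endpoint. In $U=\{u_i\}$, the neighbors of $u_i$ are then $u_{i\pm1}$ and $u_{i\pm2}$.

**Step 4: Small $n$.** Assign each $v\in I$ a *slot* $j+\frac12$ such that $v$ lies in $[p_j,p_{j+1}]$. If $v$ is at a point $p_i$, use the slot $i-\frac12$ when $p_i$ is the left endpoint of an interval, and $i+\frac12$ otherwise.

A vertex with slot $j+\frac12$ is then interior to the intervals containing $[p_{j-1},p_{j+1}]$ and $[p_j,p_{j+2}]$. It is thus equal or adjacent to each vertex of its *window* $\{u_{j-1},\dots,u_{j+2}\}$. For the same reason, the slots of $I$ differ by at least two. Hence $n\ge8$, and $U$ induces $C_n^2$. If $n\ge10$, we are done.

For $n=8$ or $9$, rotate so that the members $a,b,c,d$ of $I$ have slots $\frac12,\frac52,\frac92,\frac{13}2$. A vertex in two windows is not in $I$, and it has no third neighbor in $I$ because $G$ is claw-free. For $n=8$ this applies to all of $U$, so $U\cup I$ induces $D_8$.

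For $n=9$ it applies to all of $U$ except $u_0$ and $u_7$. Neither of these is adjacent to $b$ or $c$. An interval giving such an edge would contain two members of $I$, one of them in its interior.

If $u_7$ is not adjacent to $a$, then $U\cup\{a,b,c\}$ induces $D_9$. If $u_0$ is not adjacent to $d$, then $U\cup\{b,c,d\}$ does. Otherwise, $d$ has the same neighbors as $u_7$ in $U\setminus u_7$, and replacing $u_7$ by $d$ gives the first case. ∎

## Appendix B: Proof of Lemma 4

Fix a multiset $M$ and an integer $\kappa$. A *splitting* is an expression $M=F+F'$ with $F$ a $k$-layer, $F'$ a $k'$-layer, and $k+k'=\kappa$. It contributes $i^{\omega(F,F')}h_M$ to $W_AW_B$, where $A=(k,|F|)$ and $B=(k',|F'|)$.

**Loops.** Suppose that a splitting exists. Let $\psi(x)\in\{0,1,2\}$ be $\kappa$ minus the number of arcs of $M$ covering $x$. The case $\psi\equiv1$ concerns only $W_{0,0}W_{1,0}=1$ and can be ignored. Call an arc *single* if it occurs once in $M$, and call a component of $\{\psi=1\}$ a *link*. Each link joins two endpoints of single arcs, and each such endpoint meets one link. The single arcs and links therefore form closed loops.

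Given a splitting, orient the single arcs of $F$ forward and those of $F'$ backward. Orient a link forward if $F$ covers it $k-1$ times, and backward otherwise. At an endpoint of a single arc, the two pieces have the same direction if the link lies on the outside of the arc. They have opposite directions if it lies on the inside, and we then call the endpoint a *reversal*. In both cases the loop is consistently oriented. Conversely, every orientation of the loops defines a splitting by the same rule.

Draw the links on the horizontal circle of a flat torus. Draw each single arc as a straight segment between its endpoints that winds once vertically. No arc contains another, so the loops are disjoint simple closed curves. Their homology classes sum to $A-B$.

**Phases.** For a single arc $v$, the number $\omega(v,M)$ counts the arcs of $M$ that start inside $v$, minus those that end inside $v$. This equals the value of $\psi$ just after the start of $v$ minus its value just before the end. Each of these values is one at a reversal and zero otherwise.

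Let $n_{\rm in}$ and $n_{\rm out}$ count the reversals at which the oriented loops enter and leave arcs. Then

$$2\,\omega(F,F')=\omega(F-F',M)=n_{\rm in}-n_{\rm out}.$$

If an arc is drawn at angle $\phi$, then a loop turns by $\phi$ on entering it and by $-\phi$ on leaving it. A reversal changes these turns to $\phi-\pi$ and $\pi-\phi$. The total turning is thus $\pi(n_{\rm out}-n_{\rm in})$, and $\omega(F,F')$ is minus the sum of the rotation numbers of the loops. A simple closed curve on a flat torus has rotation number $\pm1$ if it is contractible, and zero otherwise [19].

**Cancellation.** Reversing a contractible loop preserves $A$ and $B$ and changes the sign of the contribution. Any $M$ with such a loop therefore contributes nothing. For the remaining $M$, every phase is one. Reversing all loops exchanges $A$ and $B$, which gives $W_AW_B=W_BW_A$.

Suppose that such an $M$ has $\ell$ loops. They are disjoint, so their classes are $\pm\gamma$ for one primitive vector $\gamma$. An orientation with $t$ loops of class $-\gamma$ contributes to the term of Eq. (4) with $2\delta=(\ell-2t)\gamma$. Hence $\ell$ is even, and the coefficient of $h_M$ is

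$$\sum_t\binom\ell t(-1)^{\ell/2-t}.$$

This vanishes unless $\ell=0$. In that case $F=F'$ and $h_M=\prod_{v\in F}b_v^2$, and these terms sum to $c_A$. ∎

## Appendix C: Proof of Lemma 5

For the claw, let $S$ be the set of leaves and $t$ the coupling of the center. With $x=\sum_ks_k\beta_k$, we have

$$\bar E(s)=\operatorname{sgn}(x)\sqrt{x^2+t^2}=x+\frac{t^2}{2x}+O(t^4).$$

The coefficient of $s_1s_2s_3$ in $1/x$ has a pole at $\beta_1+\beta_2+\beta_3=0$. It is a nonzero rational function, so the claw is not additive.

We index the other five graphs by $n=8,\dots,12$. Represent an integer vertex $j$ by the arc $[j-1.1,\,j+1.1]$ and an added vertex $x$ by $[x-0.9,\,x+0.9]$, on a circle of length $n$. Lemma 4 then applies.

### C.1 Layers

An added vertex $x$ lies in no $k$-layer with $k\ge3$. Such a layer would have $k=3$ and contain all four neighbors of $x$, giving $x-\frac32$ three forward neighbors. The only layer with $k\ge3$ is therefore the 3-layer $\mathbb Z_n$.

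In a 2-layer, the neighbors of an added vertex $x$ must be $x\pm\frac32$. Successive members thus differ by a step of 1, a step of 2, or a pair of steps of $\frac32$, and no two unit steps are consecutive. The size $m$ of a 2-layer satisfies $n/2\le m\le3n/4$ in $D_n$, and $n/2\le m\le2n/3$ in $C_n^2$. In all five graphs, every even size is the least or the greatest integer in this range.

The table gives a maximum independent set $S$ and a 2-layer of each even size. None of these sets contains the vertex 1.

| Graph | $S$ | 2-layers of even size | $d$ |
|---|---|---|---|
| $D_8$ | $\frac12,\frac52,\frac92,\frac{13}2$ | $\{0,2,4,6\}$, $\{\frac12,2,3,\frac92,6,7\}$ | 4 |
| $D_9$ | $\frac12,\frac52,\frac92,7$ | $\{\frac12,2,3,\frac92,6,8\}$ | 3 |
| $C_{10}^2$ | $0,3,6$ | $\{0,2,3,5,6,8\}$ | 2 |
| $C_{11}^2$ | $0,3,6$ | $\{0,2,3,5,7,9\}$ | 1 |
| $C_{12}^2$ | $0,3,6,9$ | $\{0,2,4,6,8,10\}$, $\{0,2,3,5,6,8,9,11\}$ | 4 |

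Write $Q_m=W_{1,m}$ and $R=W_{3,n}$. The eigenvalues of $R$ are $\pm\rho$, where $\rho=\prod_{j\in\mathbb Z_n}|b_j|$. For the largest even size $m$, put $J=W_{2,m}$, $c=c_{2,m}$, and $d=2m-n$. For $n=8$ and $12$, also put $\tilde J=W_{2,n/2}$ and $\tilde c=c_{2,n/2}$. Equation (4) gives

$$\sum_j(-1)^jQ_{m+j}Q_{m-j}=c_{1,m}+2W_{2,2m}=:Z_m\quad(m\ge1), \tag{5}$$

$$J^2=c+2RQ_d,\qquad \tilde J^2=\tilde c+2R. \tag{6}$$

On a joint eigenvector, write $Q_m=e_m(x_1,\dots,x_\alpha)$, where the $e_m$ are the elementary symmetric polynomials. Equation (5) says that $e_m(x_1^2,\dots,x_\alpha^2)=Z_m$.

In band $s$, we have $x_k\to s_k\beta_k$ as the couplings outside $S$ tend to zero. Hence $x_k=s_k\varepsilon_k$, where $\varepsilon_k$ is close to $\beta_k$, is analytic in $Z$, and does not depend on $s$ as a function of $Z$. We may therefore treat the energy $\mathcal E=\sum_ks_k\varepsilon_k$ and each $Q_m$ as analytic functions of $J$ and $\tilde J$ near zero.

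### C.2 Multiplicities

Set $b_1=t^{20}$, set the other couplings outside $S$ equal to $t$, and let $t\to0^+$. By the table, $c$ and $\tilde c$ are at least a constant times $t^{16}$, while $\rho=O(t^{20})$. By Eq. (6), the eigenvalues of $R/\rho$, $J/\sqrt c$, and $\tilde J/\sqrt{\tilde c}$ tend to $\pm1$.

Let $Y$ be the product of a nonempty subset of these operators. Its Pauli coefficients are bounded, and $P_s$ tends to a polynomial in the $\sigma_v$ with $v\in S$. The contributions of 2-layers containing the vertex 1 vanish in the limit. No other term of $Y$ is a product of Pauli operators from $S$, for the following reasons.

- If $R$ is a factor of $Y$, then the term contains $\sigma_1$.
- No 2-layer is contained in $S$.
- Two 2-layers of different sizes differ outside $S$. Between successive members outside $S$, a 2-layer has no further member if they are adjacent, and exactly one otherwise.

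Thus $\tau(YP_s)\to0$. Multiplicities are integers, so for small $t$ all sign patterns of $(R,J,\tilde J)$ occur equally often in each band.

Fix $s$, $R$, and $\tilde J$. By Rouché's theorem, the first equation in (6) has exactly two roots $J$ in a small fixed disc. Both signs of $J$ occur equally often, so the two roots have equal weight. By the argument principle and integration by parts, the mean of $\mathcal E$ over them is

$$\frac{\mathcal E(\sqrt c)+\mathcal E(-\sqrt c)}2+\sum_{r\ge1}\frac{(2R)^r}{2r}\oint\frac{dJ}{2\pi i}\,\frac{\mathcal E'\,Q_d^{\,r}}{(J^2-c)^r}, \tag{7}$$

where a prime denotes $\partial_J$. We obtain $\bar E(s)$ by averaging Eq. (7) over $R=\pm\rho$ and, where present, over $\tilde J=\pm\sqrt{\tilde c+2R}$. The first term is linear in $s$.

### C.3 The Interaction

Let $\langle\cdot\rangle$ denote the coefficient of $s_1s_2s_3$, and let $q=\prod_k\varepsilon_k=\sqrt{Z_\alpha}$. We show that $\langle\bar E\rangle$ is a power of $\rho$ times $g+o(1)$, where $g$ is a nonzero rational function of $\beta$ with rational coefficients. In each formula for $g$, derivatives are evaluated at $\varepsilon=\beta$. For $n=9,10,11$, only even $r$ survive the average over $R$.

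**Case $n=11$.** Here $Q_1=\mathcal E$ and $\langle\mathcal E'\mathcal E^2\rangle=2q'$, with $q=\sqrt{c_{1,3}+2J}$. The term $r=2$ gives the power $\rho^2$ and $g=q^{(4)}/3\ne0$.

**Case $n=10$.** The function $q$ is as above, and $Z_1$ and $Z_2$ do not depend on $J$. We have $Q_2^2=Z_2+2Q_3\mathcal E$ and $\mathcal E\mathcal E'=Q_2'$. Since $Q_3Q_2'$ is linear in $s$, the coefficient $\langle\mathcal E'Q_2^2\rangle$ vanishes identically. The next term is

$$\langle\mathcal E'Q_2^4\rangle=4q^2\langle\mathcal E'\mathcal E^2\rangle=8q.$$

The term $r=4$ gives the power $\rho^4$ and $g=16\,q^{(7)}/7!\ne0$.

**Case $n=9$.** Here $Q_3^2=q^2(\sum_ks_k/\varepsilon_k)^2$, and neither $q$ nor $\sum_k\varepsilon_k^2$ depends on $J$. Therefore

$$\langle\mathcal E'Q_3^2\rangle=q^2\,\frac{(\varepsilon_1^2+\varepsilon_2^2+\varepsilon_3^2)'}{\varepsilon_1\varepsilon_2\varepsilon_3}=-\frac{2q}3\,(\varepsilon_4^3)'.$$

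The term $r=2$ gives the power $\rho^2$ and $g=-\frac q9\,\partial_J^4(\varepsilon_4^3)$.

**Cases $n=8$ and $n=12$.** Here $Q_4=s_1s_2s_3s_4\,q$, so the terms with even $r$ are linear in $s$. After averaging, the terms with odd $r\ge3$ are $O(\rho^4)$. For $r=1$, we have $\langle\mathcal E'Q_4\rangle=q\,\varepsilon_4'$. Averaging over $\tilde J$ and then over $R$ gives the power $\rho^2$ and

$$g=\partial_{\tilde J}^2\,\partial_J\big(q\,\partial_J\varepsilon_4\big).$$

It remains to show that $g\ne0$ for $n=8,9,12$. The $\varepsilon_k^2$ are the roots of $\sum_m(-1)^mZ_my^{4-m}$, with $Z_0=1$. Near a point where only $\varepsilon_3^2$ and $\varepsilon_4^2$ coincide, these two roots have the form $\mu\pm\sqrt\Delta$, with $\mu$ and $\Delta$ analytic in $Z$. Differentiating the polynomial with respect to $Z_m$ at the positive double root shows that $\partial\Delta/\partial Z_m\ne0$ for every $m\ge1$.

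As $\beta_4\to\beta_3$, every partial derivative of order $j\ge1$ of $\varepsilon_4$ or $\varepsilon_4^3$ therefore diverges exactly as $|\beta_4-\beta_3|^{1-2j}$, while $q$ remains analytic. In each case $g$ contains exactly one derivative of order four. It has a pole of order seven, so it is nonzero.

Since $\beta$ is algebraically independent, $g(\beta)\ne0$. Hence $\langle\bar E\rangle\ne0$ for all small $t>0$, and none of the five graphs is additive. ∎
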